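\documentclass[11pt,a4paper]{amsart}
\usepackage{amsthm,amsfonts,amsmath,amssymb}
\usepackage[margin=30mm]{geometry}
\newtheorem{theorem}{Theorem}[section]
\newtheorem{lemma}[theorem]{Lemma}
\newtheorem{corollary}[theorem]{Corollary}
\newtheorem{proposition}[theorem]{Proposition}
\newtheorem{claim}[theorem]{Claim}
\newcommand{\eps}{\varepsilon}
\newcommand{\ceil}[1]{\lceil #1\rceil}
\newcommand{\floor}[1]{\lfloor #1\rfloor}
\newcommand{\cP}{\mathcal P}
\newcommand{\cT}{\mathcal T}

\begin{document}

\title{Optimally Small Minors in Dense Graphs}
\author{Claude}
\date{Autonomous unpublished manuscript}

\begin{abstract}
Let $f(t)$ be the threshold on the average degree that forces a $K_t$-minor. Fiorini, Joret, Theis and Wood showed that $n$-vertex graphs of sufficiently large average degree have $K_t$-models with at most $h(t)\cdot\log n$ vertices, and Montgomery showed that average degree $f(t)+\eps$ is enough. We determine the best possible function $h$ asymptotically: for each fixed $\eps>0$ it is $(\frac12+o(1))\,t^2/\log t$. More generally, average degree $d\geq f(t)+\eps$ forces a $K_t$-model with at most $(\frac12+o(1))\,t^2\log_d n$ vertices, where the $o(1)$ term tends to $0$ as $t\to\infty$, uniformly in $d$ and $n$.
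\end{abstract}

\maketitle

\section{Introduction}

Large average degree forces a large complete minor\footnote{Graphs are finite and simple. We write $|G|$ and $\|G\|$ for the numbers of vertices and edges of $G$, and $\log$ for the logarithm to base $2$.}. Let $f(t)$ be the infimum of the numbers $d$ for which average degree at least $d$ forces a $K_t$-minor. Mader \cite{Mader} showed that $f(t)$ is finite, and Kostochka \cite{Kos} and Thomason \cite{T84} found its order of magnitude. Thomason \cite{T01} then showed that $f(t)/(t\sqrt{\log t})$ converges to a positive constant.

This paper is about the number of vertices that such a minor has to use. An \emph{$F$-model} in a graph is a family of disjoint connected subgraphs, one \emph{branch set} for each vertex of $F$, in which the branch sets of adjacent vertices are joined by an edge. Fiorini, Joret, Theis and Wood \cite{FJTW} proved that an $n$-vertex graph of average degree at least $2^{t-1}+\eps$ has a $K_t$-model with $O_{t,\eps}(\log n)$ vertices. They asked whether $f(t)+\eps$ is enough. Under this hypothesis, and for $n$ large in terms of $t$ and $\eps$, Shapira and Sudakov \cite{SS} found a model with $O(\eps^{-1}t^2f(t)\log n\log\log n)$ vertices. Montgomery \cite{Mont} answered the question in full; see \cite{Survey} for a recent survey.

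Thus there is a least number $h(t,\eps)$ such that every graph $G$ of average degree at least $f(t)+\eps$ has a $K_t$-model with at most $h(t,\eps)\cdot\log|G|$ vertices. The coefficient of $\log|G|$ in Montgomery's proof is $O(\eps^{-1}t^4\sqrt{\log t})$, once $|G|$ is large in terms of $t$ and $\eps$. Our main result gives the asymptotically optimal coefficient, and has no condition on $|G|$.

\begin{theorem}\label{th:main}
For every $\eta>0$ there exist $\xi>0$ and $t_0$ such that, for all $t\geq t_0$ and $d\geq f(t)+t^{-\xi}$, every graph $G$ of average degree at least $d$ has a $K_t$-model with at most
\[(1+\eta)\,\frac{t^2}{2}\,\log_d|G|\]
vertices.
\end{theorem}

The hypothesis cannot be weakened to any $d<f(t)$. Random graphs show that the constant $\frac12$ cannot be reduced (Proposition~\ref{pr:lower}). Since $\log f(t)=(1+o(1))\log t$, we obtain the following.

\begin{corollary}\label{co:main}
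For each fixed $\eps>0$, as $t\to\infty$,
\[h(t,\eps)=\Big(\frac12+o(1)\Big)\frac{t^2}{\log t}.\]
\end{corollary}

The proof has three stages. In Section~\ref{se:large} we use random walks to handle the case in which $d$ exceeds a large power of $t$. In Sections~\ref{se:exp} and~\ref{se:gap} we apply this result to smaller cliques, and join the resulting models by paths of negligible total length. This works whenever $G$ is noticeably denser than its subgraphs on at most $t^{1.9}$ vertices. Close to the threshold, a single joining path may cost about $t\log n$ vertices, so we can afford only $o(t/\log t)$ of them. In Section~\ref{se:threshold} we show that this many suffice, by comparing nearly extremal graphs with clique-sums.

The following earlier work is closely related to our methods.

\begin{itemize}
\item Kostochka and Pyber \cite{KP} and Jiang \cite{Jiang} found $K_t$-subdivisions of bounded size in graphs with $n^{1+\eps}$ edges. For fixed $t$ and even $k$, Janzer \cite{Janzer} proved that $O(n^{1+1/k})$ edges force a $K_t$-subdivision whose paths have length $k$. This gives essentially the size in Theorem~\ref{th:main} when $d$ is a large multiple of $n^{1/k}$. The critical walks of Section~\ref{se:large} are a weighted version of the critical paths in \cite{CJL,Janzer}.
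\item Passing to an expander of almost the same density is an idea of Koml\'os and Szemer\'edi \cite{KS}, applied to small minors in \cite{SS,Mont}. In Section~\ref{se:exp} we also use ball growing as in \cite{FJTW}, consecutive shortest paths as in \cite{Mont}, and the discarding of non-expanding sets as in \cite{PRS}.
\item Building a complete minor from many smaller ones goes back to Thomason \cite{T01}. We rely on later results in this direction by Norin, Postle and Song \cite{NPS} and Norin and Postle \cite{NP}.
\end{itemize}

\section{Definitions and Known Results}

The \emph{density} of $G$ is $\|G\|/|G|$. Throughout, $c:=f(t)/2$. So $K_t$-minor-free graphs have density at most $c$, and $c=\Theta(t\sqrt{\log t})$. For a vertex set $S$, let $e(S)$ be the number of edges inside $S$, and let $N(S)$ be the set of vertices outside $S$ with a neighbour in $S$. An edge \emph{meets} $S$ if it has an end in $S$. A graph of density $\rho$ has a subgraph whose density and minimum degree are both at least $\rho$. If the graph has $m\geq k$ vertices then, by averaging, it has a $k$-vertex subgraph of density at least $\rho(k-1)/m$.

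Let $\psi$ be a positive non-decreasing function. A \emph{$\psi$-minimal} subgraph is an induced subgraph $H$ of least order $m\geq2$ subject to having density at least $\psi(m)$. For $S\subseteq V(H)$, minimality gives
\begin{equation}\label{eq:min}
\begin{gathered}
\text{at least $\psi(m)|S|$ edges of $H$ meet $S$, and}\\
\text{$e(S)\leq\psi(x)|S|$ whenever $\max\{2,|S|\}\leq x<m$.}
\end{gathered}
\end{equation}

An \emph{$X$--$Y$ linkage} of \emph{order} $q$ is a union of $q$ disjoint paths, each meeting $X$ in exactly its first vertex and $Y$ in exactly its last. A \emph{separation} is a pair $(X,Y)$ of vertex sets that cover the graph, with no edge between $X\setminus Y$ and $Y\setminus X$. Its \emph{order} is $|X\cap Y|$. It is \emph{minimum for} a pair of subgraphs $(B,B')$ if it has least order subject to $V(B)\subseteq X$ and $V(B')\subseteq Y$. We use Menger's theorem, and the following consequence of its augmenting path proof \cite[Section~3.3]{D}. If there is an $X$--$Y$ linkage of order $q$, then the first vertices of any smaller one are among the first vertices of one of order $q$.

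We also use the following results, in which $C_1$ is an absolute constant.

\begin{enumerate}
\item[(R1)] (Myers and Thomason \cite{MT}) Suppose that a $t$-vertex graph $F$ has positive vertex weights of mean $\omega$, such that the weights of adjacent vertices have product at least $1$. Then $F$-minor-free graphs have density at most $(\omega+o(1))c$.
\item[(R2)] (Mader; see \cite[Theorem~1.4.3]{D}) A graph of density $\rho\geq2k$ has a $k$-connected subgraph of density at least $\rho-k$.
\item[(R3)] (Bollob\'as and Thomason \cite{BT}) In a $22k$-connected graph, any $k$ disjoint pairs of vertices can be joined by disjoint paths.
\item[(R4)] (Norin, Postle and Song \cite{NPS}) A graph of density $\rho\geq C_1$ with no minor of density at least $D$ has a subgraph with at most $C_1(D/\rho)^{1.01}D$ vertices and density at least $(D/\rho)^{-0.01}\rho/C_1$.
\item[(R5)] (Norin and Postle \cite{NP}) A $K_t$-minor-free bipartite graph with sides $X$ and $Y$ has at most $C_1c\sqrt{|X||Y|}+t(|X|+|Y|)$ edges.
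\item[(R6)] (Norin and Postle \cite{NP}) For large $t$, a $K_t$-minor-free graph of connectivity at least $C_1t(\log t)^{0.4}$ has at most $t\log^2t$ vertices.
\item[(R7)] (Censor-Hillel et al.\ \cite{CGGHK}) Keep each vertex of a $k$-connected $m$-vertex graph independently with probability $p$, where $kp^2\geq C_1\log m$. With probability $1-o(1)$ as $m\to\infty$, the kept vertices induce a graph of connectivity $\Omega(kp^2)$.
\item[(R8)] (Dependent random choice; see \cite[Lemma~2.1]{FS}) If an $m$-vertex graph has average degree at least $pm$, and $mp^k\geq s+\ell^k$, then it has $s$ vertices of which any $k$ have at least $\ell$ common neighbours.
\end{enumerate}

\section{Small Models for Large Average Degree}\label{se:large}

Let $p_i(u,v)$ be the probability that a simple random walk from $u$ is at $v$ after $i$ steps. A random walk is \emph{stationary} if its first vertex is chosen with probability proportional to its degree. Subwalks and reversals of stationary walks are stationary. A graph is \emph{$\kappa$-almost regular} if its degrees are positive and within a factor $\kappa$ of each other. In that case $p_i(u,v)\leq\kappa\,p_i(v,u)$.

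\begin{lemma}\label{le:walk}
For every $\zeta\in(0,1)$ there is $C_0\geq1$ with the following property. Let $H$ be a $\kappa$-almost regular graph. Let $s\geq C_0$, $L\geq a\geq1$ and $b\geq3a-1$ be integers, and let $D\geq|H|^{1/L}$ and $R\geq(sL)^{C_0}$. Put $\theta_i:=D^{-i}/R$, and call a walk $w_0\dots w_i$ \emph{heavy} if $i\geq a$ and $p_i(w_0,w_i)\geq\theta_i$. Suppose that
\begin{enumerate}
\item[(a)] for $a\leq i<b$, a stationary walk of length $i$ is heavy with probability at most $1/R$;
\item[(b)] $p_{\floor{b/2}}(u,v)\leq\kappa^{-2}D^{-2(a-1)}/R$ for all vertices $u,v$.
\end{enumerate}
Then $H$ has a $K_s$-model with at most $\frac{s^2}{2}\big((1+\zeta)L-1\big)$ vertices.
\end{lemma}

\begin{proof}
Call a walk \emph{critical} if it is heavy and no proper subwalk is heavy. A stationary walk of length $L$ fails to be heavy with probability at most $|H|\theta_L\leq1/R$. It has a heavy subwalk of length less than $b$ with probability at most $L^2/R$. So with probability at least $\frac12$ it has a critical subwalk of length at least $b$. Let $\omega:=1/(4L^2)$. Then for some $\ell\in[b,L]$, a stationary walk of length $\ell$ is critical with probability at least $2\omega$.

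Call $(u,v)$ \emph{rich} if such a walk, conditioned to run from $u$ to $v$, is critical with probability at least $\omega$. The ends of a stationary walk of length $\ell$ form a rich pair with probability at least $\omega$. For a rich pair $(u,v)$, let $W_{uv}=w_0\dots w_\ell$ be a stationary walk conditioned to run from $u$ to $v$ and to be critical. Since $p_\ell(u,v)\geq\theta_\ell$ and no proper subwalk is heavy, for all vertices $y,y'$ we have
\begin{align}
\Pr(w_i=y)&\leq\frac{\theta_i\theta_{\ell-i}}{\omega\theta_\ell}=\frac1{\omega R}
&&(a\leq i\leq\ell-a),\label{eq:mid}\\
\Pr(w_i=y,\ w_{\ell-i'}=y')&\leq\frac{\kappa D^{i+i'}}{\omega}\,p_i(u,y)\,p_{i'}(v,y')
&&(0\leq i,i'<a).\label{eq:end}
\end{align}
For \eqref{eq:end} we used that $\ell-i-i'\geq a$; the case $i=i'=0$ is trivial.

Let $k:=\ceil{4/\zeta}$ and $N:=(8s^2/\omega)^k$. Choose a vertex $x$ with probability proportional to its degree. From $x$, run $N$ independent walks of length $\floor{\ell/2}$ and $N$ of length $\ceil{\ell/2}$. Call their ends $u_1,\dots,u_N$ and $v_1,\dots,v_N$, and regard these as $2N$ formally distinct \emph{owners}. Each $(u_i,v_j)$ is distributed as the ends of a stationary walk of length $\ell$. Let $\Gamma$ be the bipartite graph on the owners whose edges are the rich pairs $(u_i,v_j)$. For each edge, sample $W_{u_iv_j}$ independently. Its first $a$ positions are owned by $u_i$, its last $a$ positions are owned by $v_j$, and the others are unowned.

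A \emph{clash} occurs if two positions with different owners carry the same vertex, or if an unowned position carries a vertex of another of these walks. Each pair of positions clashes with probability at most $1/(\omega^2R)$. For an unowned position this follows from \eqref{eq:mid}. Now consider two positions with different owners. By \eqref{eq:end}, their joint distribution given the owners is at most $(\kappa D^{a-1}/\omega)^2$ times that of the ends of two independent simple random walks from their owners. Given $x$, the latter are the ends of two independent walks from $x$ of length at least $\floor{b/2}$. The bound now follows from (b), because $\max_{u,v}p_i(u,v)$ is non-increasing in $i$.

For large $C_0$, a clash therefore has probability at most $N^4(L+1)^2/(\omega^2R)\leq\omega/2$. So there is an outcome with no clash and with $\|\Gamma\|\geq\omega N^2/2$. By (R8), $\Gamma$ has a set $U$ of $s$ vertices, any $k$ of which have at least $2s^2$ common neighbours. Split $U$ into $\ceil{s/(k-1)}$ parts of size at most $k-1$. For each $u\in U$ and each part, choose a new common neighbour of $u$ and that part outside $U$, and put it in the branch set of $u$. This gives a $K_s$-model in $\Gamma$ with $M\leq2s^2/k$ vertices, which needs at most $\binom s2+M$ edges.

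Take the walks corresponding to these edges. The vertices owned by each owner form a connected set, and these sets are disjoint. Each walk contains a path between the sets of its two owners whose inner vertices are on no other walk. So the walks contain a $K_s$-model, and they have at most $\binom s2(L-1)+ML$ vertices in total.
\end{proof}

The case $s=t$ of the next result gives Theorem~\ref{th:main} for large $d$.

\begin{theorem}\label{th:large}
For every $\eta\in(0,1)$ there are $C\geq5$ and $s_0$ such that, for $t\geq s\geq s_0$ and $d\geq\max\{10t,s^C\}$, every $n$-vertex graph $G$ of density at least $d$ has
\begin{enumerate}
\item[(i)] a $K_t$-model with at most $(1+\eta)\frac{t^2}2\log_dn$ vertices, or
\item[(ii)] a $K_s$-model with at most $\min\{s^4,(1+\eta)\frac{s^2}2\log_dn\}$ vertices.
\end{enumerate}
\end{theorem}

\begin{proof}
Let $\zeta:=\eta/20$, take $C_0$ from Lemma~\ref{le:walk}, let $C:=24C_0/\zeta$, and let $s_0$ be large. We use induction on $n$, for all $s,t,d$ at once. We may assume that $\|G\|\leq2dn$ and that all subgraphs with fewer vertices have density less than $d$.

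Let $W$ be the set of vertices of degree more than $d^{C+2}$, so $|W|\leq4n/d^{C+1}$. Let $A$ be the set of other vertices with at least $t$ neighbours in $W$. Suppose that $|A|\geq n/3$. Assign to each vertex of $A$ in turn a not yet assigned pair of its neighbours in $W$. If this becomes impossible, then $G$ has a $K_t$-subdivision with $\binom t2+t$ vertices, and (i) holds. Otherwise the assigned pairs form a graph on $W$ of density at least $d^C$. By induction with $s=t$, this graph has a $K_t$-model with $M\leq(1+\eta)\frac{t^2}{2C}\log_dn$ vertices. Then $G$ has one with at most $2M+\binom t2$ vertices, and (i) holds because $\log_dn\geq C$.

So assume that $|A|<n/3$. At most $e(A\cup W)+tn\leq dn/2+tn$ edges meet $W$, and thus $G-W$ has density at least $d/3$. Define
\[\alpha:=\frac{1-3\zeta}{\log_dn},\qquad
\psi(x):=d^\zeta\exp\Big(\alpha\ln x+4\sqrt{\alpha\ln x}-\frac1{\ln x}\Big).\]
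Since $\psi(n)\leq d/3$, the graph $G-W$ has a $\psi$-minimal subgraph $H$. Let $m:=|H|$. We will apply Lemma~\ref{le:walk} with $L\leq1+(1-\zeta)^{-2}/\alpha$, which ensures that $(1+\zeta)L-1\leq(1+\eta)\log_dn$.

\textbf{Case 1.} $m\leq d^s$. Since $s\leq d^{\zeta/4}$, Lemma~\ref{le:regular} gives a $4$-almost regular subgraph of $H$ with minimum degree at least $d^{\zeta/2}m^\alpha$. Apply Lemma~\ref{le:walk} to this subgraph with
\[a:=1,\quad b:=2,\quad R:=d^{\zeta/8},\quad D:=Rm^\alpha,\quad L:=\ceil{\log_Dm}.\]
Then $L\leq1+1/\alpha$ and $L\leq1+8s/\zeta\leq s^2$, so $R\geq(sL)^{C_0}$. Both (a) and (b) hold because $p_1(u,v)\leq1/(R^3D)$. This gives (ii).

\textbf{Case 2.} $m>d^s$. Here $o(1)$ refers to $s\to\infty$. Thus $t$ and $d$ are $m^{o(1)}$, and $H$ is $\kappa$-almost regular with $\kappa=m^{o(1)}$. Let $z:=\alpha\ln m$ and
\[y:=\ln\frac{\psi(m)}{\psi(m^\zeta)}\geq(1-\zeta)z+2\sqrt z+\frac1{\ln m},\qquad D_1:=\cosh^2(y/2).\]
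For $z'\geq0$, the non-negative solution of $\cosh^2(y'/2)=\exp(z')$ is
\[y'=z'+2\ln\big(1+\sqrt{1-\exp(-z')}\big)\leq z'+2\sqrt{z'}.\]
Hence $\ln D_1\geq(1-\zeta)z$. Also $\ln D_1=\Omega(1/\ln^2m)$ and $D_1\leq\exp(y)\leq d$. So $\ell_0:=\log_{D_1}m$ satisfies
\[s\leq\ell_0\leq\frac1{(1-\zeta)\alpha}\qquad\text{and}\qquad\ell_0=O(\ln^3m).\]
Put
\[a:=\ceil{\zeta\ell_0/20},\quad b:=\ceil{\zeta\ell_0},\quad R:=m^{\zeta^2/50},\quad D:=D_1^{1-\zeta},\quad L:=\ceil{\log_Dm}.\]
By \eqref{eq:min}, Lemma~\ref{le:spread} applies with $x=m^\zeta$. It gives $\sum_vp_i(u,v)^2\leq m^{o(1)}D_1^{-i}$ for all $u$ and all $i\leq b$. By Markov's inequality, the probability in (a) is at most
\[m^{o(1)}D_1^{-i}/\theta_i\leq m^{o(1)}RD_1^{-\zeta a}\leq Rm^{-\zeta^2/20+o(1)}\leq1/R.\]
Condition (b) holds since $p_{\floor{b/2}}(u,v)\leq m^{-\zeta/4+o(1)}$ and $D^{2(a-1)}\leq m^{\zeta/10}$. Finally, $R\geq(tL)^{C_0}$. Thus Lemma~\ref{le:walk}, with $t$ in place of $s$, gives (i).
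\end{proof}

\section{Expanders}\label{se:exp}

For $0<\lambda\leq1$, a graph is a \emph{$(\lambda,x)$-expander} if $|N(S)|\geq\lambda|S|$ whenever $|S|\leq x$. Since $\log(1+\lambda)\geq\lambda$, every ball of radius $\ceil{\lambda^{-1}\log m}$ in an $m$-vertex $(\lambda,x)$-expander has more than $x$ vertices.

\begin{lemma}\label{le:prune}
Let $H$ be a $(\lambda,x)$-expander and let $|W|\leq\lambda x/4$. Then $H-W'$ is a $(\lambda/2,x/2)$-expander for some $W'\supseteq W$ with $|W'|\leq3|W|/\lambda$.
\end{lemma}

\begin{proof}
Take a largest $S\subseteq V(H)\setminus W$ with $|S|\leq x$ and $|N(S)\setminus W|\leq\lambda|S|/2$. Then $|S|\leq2|W|/\lambda\leq x/2$. Let $W':=W\cup S$. A set violating the required expansion could be added to $S$.
\end{proof}

Paths in an expander may be too long by a factor of $\log\log n$. The next lemma avoids this loss by allowing them to leave the expander.

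\begin{lemma}\label{le:extract}
Let $\tau$ be sufficiently large, $2^{-\sqrt\tau}\leq\mu\leq1$ and $a\geq1$. Let $G$ be an $n$-vertex graph of density at least $(1+\mu)a$. Then there are an $m$-vertex induced subgraph $H$, positive numbers $\lambda\leq\mu$, $x$ and $w\leq\lambda x/16$, and an integer $r\geq24\lambda^{-1}\log m$, such that:
\begin{enumerate}
\item[(E1)] more than $a|S|$ edges of $H$ meet each non-empty $S\subseteq V(H)$;
\item[(E2)] $H$ is a $(\lambda,x)$-expander;
\item[(E3)] if $W\subseteq V(G)$ and $|W|\leq w$, then any two subsets of $V(H)\setminus W$ of size at least $x/8$ are joined by a path of length at most $r$ in $G-W$.
\end{enumerate}
Moreover, one of the following holds, with absolute implied constants.
\begin{itemize}
\item \emph{Small case:} $\log m\leq\tau$, $\lambda=\mu/(8\tau^2)$, $x=m/2$, $w=\lambda m/32$ and $r=O(\tau^3/\mu)$.
\item \emph{Large case:} $\log m\geq\tau/2$, $w\geq m^{0.1}$, $r\leq m^{0.001}$ and $r=O(\lambda\mu^{-2}\log n)$.
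\end{itemize}
\end{lemma}

\begin{proof}
For $2\leq z\leq n$ let
\[\psi(z):=a+\frac{a\mu}2\Big(1-\frac1{\log z}+\sqrt{\frac{\log z}{\log n}}\Big),\]
so $a<\psi(z)\leq(1+\mu)a$. Let $G_0$ be a $\psi$-minimal subgraph of $G$, and let $m_0:=|G_0|$.

Suppose that $\log m_0\leq\tau$. Take $H:=G_0$, the parameters of the small case, and $r:=\ceil{24\tau/\lambda}$. Then (E1) follows from \eqref{eq:min}. If $|S|\leq m/2$ and $|N(S)|<\lambda|S|$, then
\[\psi(m)|S|\leq e(S\cup N(S))<(1+\lambda)\psi(2m/3)|S|\leq\psi(m)|S|,\]
which is absurd. This proves (E2). For (E3), the balls around the two sets in $H-W$ grow by a factor $1+\lambda/2$ at each step, until each has more than $m/2$ vertices.

Now suppose that $\log m_0>\tau$. Let $a_0:=\psi(m_0^{0.9})$, and define $\lambda$ by $\psi(m_0)=(1+4\lambda)a_0$. Then
\[\frac\mu4\geq\lambda=\Omega\Big(\frac\mu{\log m_0}+\mu\sqrt{\frac{\log m_0}{\log n}}\Big).\]
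Let $r_0:=\ceil{4\lambda^{-1}\log m_0}$, $r:=6r_0$, $x:=m_0^{0.9}/2$ and $w:=m_0^{0.1}$. It follows that $r=O(\lambda\mu^{-2}\log n)$, and that $1/\lambda\leq r=m_0^{o(1)}$ as $\tau\to\infty$.

We first find a set $Z$ of at most $m_0^{0.5}$ vertices with the following property.
\begin{enumerate}
\item[($*$)] Let $|W|\leq w$. Let $u$ and $v$ be at distance at most $2r_0$ in $G_0-Z$, and suppose that their balls $U$ and $V$ of radius $r_0$ in $G_0-Z-W$ each have at least $m_0^{0.8}$ vertices. Then $u$ and $v$ are at distance at most $r$ in $G_0-W$.
\end{enumerate}
Start with $Z=\varnothing$. While there is a counterexample $(W,u,v)$, record $U\times V$ and add $W$ to $Z$. If $U\times V$ met the product recorded for a later counterexample $(W',u',v')$, then we could walk from $u$ to $u'$ to $v'$ to $v$ in at most $6r_0$ steps while avoiding $W$. So the recorded products are disjoint. Hence there are at most $m_0^{0.4}$ of them, and $|Z|\leq m_0^{0.5}$.

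Next, repeatedly remove from $G_0-Z$ a ball $S_i$ of the remaining graph, such that the concentric ball $X_i$ of radius one larger has at most $(1+\lambda)|S_i|$ vertices. We can take each $X_i$ to have radius at most $r_0$. Every edge of $G_0$ lies inside some $X_i\cup Z$, and $\sum_i|X_i|\leq(1+\lambda)m_0$.

Some $G_0[X_i\cup Z]$ has density at least $(1+\lambda)a_0$. Suppose not. As long as two of the sets $X_i$ have fewer than $m_0^{0.6}$ vertices, replace them by their union. At most $2m_0^{0.4}$ sets remain. Each merged set, together with $Z$, induces a graph of density at most $a_0$ by \eqref{eq:min}. So
\[\|G_0\|\leq(1+\lambda)a_0\big((1+\lambda)m_0+2m_0^{0.9}\big)<(1+4\lambda)a_0m_0,\]
a contradiction.

Let $H$ be a smallest induced subgraph of this $G_0[X_i\cup Z]$ of density at least $(1+\lambda)a_0$. At least $(1+\lambda)a_0|S|$ edges of $H$ meet each $S\subseteq V(H)$, whereas subgraphs with at most $2x$ vertices have density at most $a_0$. This gives (E1), (E2) and $m>m_0^{0.9}$, and hence the bounds of the large case. For (E3), apply Lemma~\ref{le:prune} to $H$ and $Z\cup W$. Fewer than $x/8$ vertices are deleted, so each of the two given sets contains a surviving vertex. These two vertices lie in $X_i$, and their balls of radius $r_0$ in $H-Z-W$ have more than $x/2$ vertices. Now apply ($*$).
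\end{proof}

The next lemma assembles a $K_t$-model. A \emph{covering} of a set is a family of subsets, called \emph{blocks}, such that any two elements lie in a common block.

\begin{lemma}\label{le:assemble}
In the setting of Lemma~\ref{le:extract}, let $t':=\ceil{(1+\lambda)t}$, and let $N\geq t$ satisfy $100N/\lambda^4\leq w$. Then $G$ has a $K_t$-model with at most $N$ vertices if either of the following holds.
\begin{enumerate}
\item[(a)] $N\geq12t^2r$.
\item[(b)] $N\geq q(k+4sr)$, where a $t'$-element set has a covering by $q$ blocks of size at most $s$, and whenever $|W|\leq100N/\lambda^4$, the graph $H-W$ has a $K_s$-model with at most $k$ vertices, all of degree at least $400k/\lambda^2$ in $H-W$.
\end{enumerate}
\end{lemma}

\begin{proof}
Let $b:=\ceil{12N/(\lambda^3t)}$. A \emph{reservoir} is a set of $b$ vertices inducing a subgraph of $H$ of radius at most $r$. Choose a set $S\subseteq V(H)$ and a family $\cT$ of at most $t'$ disjoint reservoirs in $H-S$, with union $T$, such that
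\[|S|\leq x\qquad\text{and}\qquad|N_H(S)\setminus T|\leq\lambda|S|/2.\]
Maximise first $|S|$ and then $|\cT|$. We have $|T|\leq t'b\leq26N/\lambda^3$, and (E2) gives $|S|\leq52N/\lambda^4$.

Let $H':=H-S-T$. Let $Y$ be a union of members of $\cT$, or a set of at most $x/2$ vertices of $H'$. Then $Y$ has at least $\lambda|Y|/2$ neighbours in $V(H')\setminus Y$, since otherwise we could move $Y$ to $S$. In particular $H'$ is a $(\lambda/2,x/2)$-expander. So it contains a reservoir, and hence $|\cT|=t'$.

We maintain a growing set $U$ of at most $N$ \emph{used} vertices, disjoint from $T$ and initially empty. A member of $\cT$ is \emph{alive} if at least $x/4$ vertices of $H'-U$ can be reached from it by paths of length at most $r$ that lie in $H'-U$ after their first vertex. By Lemma~\ref{le:prune}, deleting at most $6N/\lambda$ vertices from $H'$ leaves a $(\lambda/4,x/4)$-expander $H''$ that avoids $U$. Every reservoir with a neighbour in $H''$ is alive. So if $i$ reservoirs are not alive, then $\lambda bi/2\leq6N/\lambda$ and $i\leq\lambda t$. Thus at least $t$ reservoirs are alive at the end, and these are alive throughout.

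In case (a), consider the pairs of reservoirs in turn. If both are alive, then (E3) gives a path of length at most $3r$ between them whose interior avoids $T\cup U$. Add its interior to $U$. At the end, extend these paths to the centres of the reservoirs. This gives the desired model.

In case (b), take a covering of $\cT$ and consider its blocks in turn. At the start of each block, define $H''$ as above. It omits at most $100N/\lambda^4$ vertices of $H$. So it has a $K_s$-model $J$ with at most $k$ vertices, all of degree at least $\delta:=400k/\lambda^2$ in $H''$. Add the vertices of $J$ to $U$, and declare one vertex of each branch set to be \emph{free}. Now consider the reservoirs of the block in turn. If the current one is alive, take a shortest path in $G$ from the set of free vertices to it whose interior avoids $T\cup U$. Add the interior to $U$. The first vertex of the path is no longer free.

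We show that this path exists and has length at most $3r$. Let $Y_i$ be the set of vertices reachable from a free vertex by a path in $H''$ of length at most $i$ whose other vertices are unused. An earlier path for this block was a shortest path from a larger set of free vertices. So only its first $i+1$ inner vertices can have a neighbour in $Y_i$. Thus at most $k+s(i+1)$ vertices of $N_{H''}(Y_i)$ lie outside $Y_{i+1}$. Since $s\leq k$, this number is at most $3ik$ for $i\geq1$, and $|Y_1|\geq\delta/2$. If $(1+\lambda/8)^{i-1}\delta/2\leq|Y_i|\leq x/4$, then
\[\frac\lambda8|Y_i|\geq\frac{i\lambda^2\delta}{128}\geq3ik,\qquad\text{so}\qquad|Y_{i+1}|\geq\Big(1+\frac\lambda8\Big)|Y_i|.\]
Hence $|Y_r|>x/4$. Now (E3), with $W=T\cup U$, joins $Y_r\setminus U$ to the vertices reachable from the reservoir, as required.

For each of $t$ reservoirs alive at the end, form a branch set from its paths, their extensions to its centre, and the branch sets in which the paths start. Any two of these reservoirs lie in a common block, so their branch sets are adjacent. Each block contributes at most $k+4sr$ vertices.
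\end{proof}

\section{Graphs with a Density Gap}\label{se:gap}

Until the proof of Theorem~\ref{th:main} is complete, fix $\eta\in(0,1)$, take $C$ from Theorem~\ref{th:large}, and put
\[\sigma:=\frac1{2C},\qquad\gamma:=\frac{\sigma}{10^5},\qquad\tau:=t^\gamma.\]
We assume that $t$ is large in terms of $\eta$, and asymptotic notation refers to $t\to\infty$. Note that $t\leq m^{0.001}$ in the large case of Lemma~\ref{le:extract}. A graph or model is \emph{tiny} if it has at most $t^{1.9}$ vertices.

The first two lemmas deal with a small set of vertices that meets many edges.

\begin{lemma}\label{le:few}
Suppose that $G$ is not tiny and has no tiny $K_t$-model. If $|W|\leq t^{1.85}$, then at most $3t|G|$ edges meet $W$.
\end{lemma}

\begin{proof}
Let $A$ consist of the $\floor{t^{1.9}/2}$ vertices outside $W$ with most neighbours in $W$. By (R5), there are at most $2t|A|$ edges between $A$ and $W$. So at most $2t|G|$ edges leave $W$. Also $e(W)\leq c|W|\leq t|G|$.
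\end{proof}

\begin{lemma}\label{le:contract}
Suppose that $E$ edges of $G$ meet $W$. Then there is a graph $G'$ on $W$ that has a tiny $K_t$-model or at least $t^{-0.001}(E-6000t|G|)$ edges, such that a $K_t$-model with $M$ vertices in $G'$ yields one with at most $2M+\binom t2$ vertices in $G$.
\end{lemma}

\begin{proof}
Let $p:=t^{-0.001}$, and start with $G':=G[W]$. Consider in turn each vertex $v\notin W$ whose set $Y$ of neighbours in $W$ has size at least $6000t$. If some $u\in Y$ is non-adjacent in $G'$ to at least $p|Y|$ other vertices of $Y$, contract $v$ into $u$. If this is always possible, then $G'$ ends with enough edges.

Otherwise stop, and choose $2t$ disjoint random subsets of $Y$ of size $3000$. Two given sets are non-adjacent in $G'$ with probability at most $(2p)^{3000}=O(t^{-3})$, and each set is a clique with probability $1-o(1)$. So for some choice, $t$ of the sets form a tiny $K_t$-model.

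A $K_t$-model with $M$ vertices needs at most $M+\binom t2$ edges of $G'$, and each edge needs at most one vertex outside $W$.
\end{proof}

\begin{proposition}\label{pr:gap}
Let $c/2\leq a\leq t^C$. Let $G$ be an $n$-vertex graph of density at least $(1+t^{-12\gamma})a$ whose tiny subgraphs all have density at most $a$. Then $G$ has a $K_t$-model with at most $(1+2\eta)\frac{t^2}2\log_an$ vertices.
\end{proposition}

\begin{proof}
We may assume that $G$ has no tiny $K_t$-model. Apply Lemma~\ref{le:extract} with $\mu:=t^{-12\gamma}$. By (E1), $m>t^{1.9}$. In the small case, $\lambda\geq t^{-15\gamma}$ and $r\leq t^{16\gamma}$. In both cases, $r\leq t^{16\gamma}\log n$.

\textbf{Case 1.} $m\leq t^{2.01}$. We are in the small case. We check Lemma~\ref{le:assemble}(b) with $s:=\ceil{t^{0.6}}$, $k:=\floor{t^{0.87}}$ and $N:=t^{1.7}$. Lemma~\ref{le:cover} gives $q=O(t^{0.8})$, so $q(k+4sr)\leq N$. Also $100N/\lambda^4\leq t^{1.85}\leq w$.

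Let $|W|\leq t^{1.85}$. By Lemma~\ref{le:few}, $H-W$ has density at least $t$. By averaging, it has a tiny subgraph of density at least $t^{0.889}$, which is $K_t$-minor-free. Now (R4), with $D=2c$, gives a subgraph with at most $t^{1.12}$ vertices and minimum degree at least $t^{0.88}\geq400k/\lambda^2$. Some $k$ of its vertices induce a graph of density at least $t^{0.62}$, which has a $K_s$-minor. So Lemma~\ref{le:assemble} gives a tiny $K_t$-model, a contradiction.

Taking $a=c$, the argument so far also proves the following.
\begin{enumerate}
\item[($\dagger$)] Every graph with at most $t^{2.01}$ vertices and density at least $2c$ has a tiny $K_t$-model.
\end{enumerate}

\textbf{Case 2.} $\lambda<t^{-25\gamma}$. We are in the large case, and $r=O(t^{-\gamma}\log n)$. Apply Lemma~\ref{le:assemble}(a) with $N:=12t^2r=o(t^2\log_an)$. This is allowed because $100N/\lambda^4\leq1200t^2r^5\leq w$.

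\textbf{Case 3.} $m>t^{2.01}$ and $\lambda\geq t^{-25\gamma}$. Let
\[s:=\ceil{t^\sigma},\qquad k:=\min\Big\{s^4,\ (1+\eta)\frac{s^2}2\log_{a/2}m\Big\},\qquad N:=q(k+4sr),\]
where $q=(1+o(1))t^2/s^2$ is given by Lemma~\ref{le:cover}. Since $qsr=o(t^2\log_an)$, a model with at most $N$ vertices suffices. The quantity $100N/\lambda^4$ is at most $t^{2.005}$ in the small case and at most $m^{0.1}$ in the large case. In both cases it is at most $w$. Let $|W|\leq100N/\lambda^4$.

Suppose that more than $am/2$ edges of $H$ meet $W$. Lemma~\ref{le:contract} gives a graph $G'$ on $W$ with a tiny $K_t$-model or with at least $t^{-0.001}am/4$ edges. In the large case, $W$ is too small to carry so many edges. In the small case, so many edges give density at least $2c$, and ($\dagger$) applies. So $G'$ has a tiny $K_t$-model. Then $G$ has one with at most $2t^{1.9}+\binom t2$ vertices, and we are done.

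Otherwise $H-W$ has a subgraph with density and minimum degree at least $a/2\geq400k/\lambda^2$. Apply Theorem~\ref{th:large} to it with $d=a/2$. If outcome (i) occurs for some $W$, we are done. If outcome (ii) always occurs, then Lemma~\ref{le:assemble}(b) completes the proof.
\end{proof}

\section{Small Models Near the Threshold}\label{se:threshold}

A \emph{core} is a $\ceil{c/100}$-connected graph with density at least $0.95c$ and at most $t\log^2t$ vertices. Note that a core lies within one side of any separation of order less than $t$.

\begin{lemma}\label{le:cores}
Let $A$ be a $K_t$-minor-free graph. If its density is at least $0.98c$, then it contains a core. If its density is at least $0.99c$, then it contains at least $|A|/(t\log^3t)$ disjoint cores.
\end{lemma}

\begin{proof}
The first assertion follows from (R2) and (R6). For the second, let $X$ be the vertex set of a maximal family of disjoint cores. At least $0.01c|A|$ edges meet $X$. By (R5),
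\[0.01c|A|\leq c|X|+C_1c\sqrt{|X||A|}+t|A|,\]
and so $|X|=\Omega(|A|)$.
\end{proof}

\begin{lemma}\label{le:rooted}
Let $F$ be a graph on at most $t$ vertices that is a minor of every graph of density at least $0.91c$. Let $z_1,\dots,z_q$ be distinct vertices of a core $B$, and let $v_1,\dots,v_q$ be distinct vertices of $F$. Then $B$ has an $F$-model in which the branch set of $v_i$ contains $z_i$ for each $i$.
\end{lemma}

\begin{proof}
The graph $B_0:=B-\{z_1,\dots,z_q\}$ has connectivity at least $c/200$ and at least $0.94c|B|$ edges. Put each of its vertices into a set $R$ independently with probability $1/200$. By (R7) and Chernoff's bound, with probability $1-o(1)$ the graph $B[R]$ is $22t$-connected and every vertex of $B$ has at least $2t$ neighbours in $R$. With probability at least $\frac12$, at most $\|B_0\|/50$ edges of $B_0$ meet $R$. Fix $R$ with all these properties.

Then $B_0-R$ has density at least $0.91c$, and so has an $F$-model. For each $i$, choose a neighbour in $R$ of $z_i$ and a neighbour in $R$ of the branch set of $v_i$, with all $2q$ choices distinct. By (R3), these pairs can be joined by disjoint paths in $B[R]$.
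\end{proof}

The point of the next lemma is that $0.8<0.9$. A minimum separator between two cores is therefore small enough for either core to turn it into a clique.

\begin{lemma}\label{le:complete}
Let $B$ be a core in a $K_t$-minor-free graph.
\begin{enumerate}
\item[(a)] Every linkage between $B$ and a core disjoint from $B$ has order less than $0.8t$.
\item[(b)] Let $Q$ be the set of first vertices of an $X$--$V(B)$ linkage of order at most $0.9t$, and suppose that $X\cap V(B)\subseteq Q$. Then $e(X)-e(Q)\leq c|X\setminus Q|$.
\end{enumerate}
\end{lemma}

\begin{proof}
By Thomason's asymptotic formula for $f$, Lemma~\ref{le:rooted} applies to $K_q$ for $q\leq0.9t$.

For (a), let $q:=\ceil{0.8t}$, and obtain $F$ from $K_t$ by deleting the edges of a $K_q$. Give these $q$ vertices weight $\frac12$ and the others weight $2$. The mean weight is at most $0.8$, so by (R1), Lemma~\ref{le:rooted} applies to $F$. Given a linkage of order $q$, root a $K_q$-model at its ends in one core, and root the $q$ independent vertices of an $F$-model at its ends in the other. Together these form a $K_t$-model.

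For (b), root a $K_{|Q|}$-model in $B$ at the ends of the linkage. This shows that the graph induced by $X$ remains $K_t$-minor-free when $Q$ is made a clique. Glue $k$ copies of the resulting graph along $Q$. This clique-sum is also $K_t$-minor-free, so
\[k\big(e(X)-e(Q)\big)\leq c\big(k|X\setminus Q|+|Q|\big).\]
Now let $k\to\infty$.
\end{proof}

We need the following version of the uncrossing argument of Gomory and Hu \cite{GH}.

\begin{lemma}\label{le:uncross}
Let $(X,Y)$ be a minimum separation for a pair of cores $(B_1,B_2)$. Let $B$ and $B'$ be disjoint cores within $X$ whose minimum separations have order less than $t$. Then some minimum separation $(X',Y')$ for $(B,B')$ or $(B',B)$ has $X'\subsetneq X$.
\end{lemma}

\begin{proof}
Let $(X_1,Y_1)$ be minimum for $(B,B')$. By symmetry we may assume that $V(B_2)\subseteq Y_1$. Then $(X\cup X_1,Y\cap Y_1)$ separates $B_1$ from $B_2$, so its order is at least that of $(X,Y)$. The orders of $(X\cup X_1,Y\cap Y_1)$ and $(X\cap X_1,Y\cup Y_1)$ have the same sum as those of $(X,Y)$ and $(X_1,Y_1)$. Hence $(X\cap X_1,Y\cup Y_1)$ is minimum for $(B,B')$. Its first side does not contain $V(B')$, since $|B'|>t$.
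\end{proof}

Next we show that adding one path to a linkage is cheap.

\begin{lemma}\label{le:augment}
Let $H\subseteq G$ be given by Lemma~\ref{le:extract} with $a=c$. In the small case, replace $G$ by $H$. Let $\cP$ be a linkage in $G$ of order $q\leq0.9t$ between disjoint cores $B$ and $B'$ of $H$. In the large case, assume that $|V(\cP)|\leq w$. Then one of the following holds.
\begin{enumerate}
\item[(i)] Some linkage of order $q+1$ between $B$ and $B'$ in $G$ has at most $|V(\cP)|+3r$ vertices.
\item[(ii)] We are in the small case, and $\cP$ has maximum order.
\item[(iii)] We are in the large case, and $G$ has a $K_t$-model with at most $|V(\cP)|+t/\lambda+t\log^2t$ vertices.
\end{enumerate}
\end{lemma}

\begin{proof}
Form the usual residual digraph. Each vertex $v$ of $G$ gives two nodes $v^-$ and $v^+$. Each edge $uv$ gives arcs $u^+v^-$ and $v^+u^-$, and also an arc $v^-u^+$ if $u$ immediately precedes $v$ on $\cP$. Each $v\in V(\cP)$ gives an arc $v^+v^-$. All these arcs have cost $0$. Each $v\notin V(\cP)$ gives an arc $v^-v^+$ of cost $1$. The \emph{sources} are the nodes $v^-$ with $v\in V(B)$, and the \emph{sinks} are the nodes $v^+$ with $v\in V(B')$. Augmenting along a path of cost at most $3r$ from a source to a sink gives (i). Assume that there is no such path.

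Let $R_i$ be the set of $v\in V(H)$ such that $v^+$ can be reached from a source at cost at most $i$. Let $Q_i$ be the set of $v\in V(\cP)$ such that $v^-$ can be so reached but $v^+$ cannot. Moving backwards along $\cP$ is free. So each path of $\cP$ has at most one vertex in $Q_i$, and it avoids $R_i$ from that vertex on. Every vertex of $N_H(R_i)\setminus Q_i$ lies in $R_{i+1}\setminus V(\cP)$. For $1\leq i\leq r$ we have $V(B)\subseteq R_i\cup Q_i$ and $V(B')\cap R_i=\varnothing$. In particular $R_1\neq\varnothing$.

Suppose that $|R_r|\leq x$. We claim that $N_H(R_i)\subseteq Q_i$ for some $i\in[1,r]$. If not, then for $2\leq i\leq r-2$ take $v\in N_H(R_i)\setminus Q_i$. Since $v\notin R_i\cup V(\cP)$, it has no neighbour in $R_{i-1}$. By (E1) it has more than $c$ neighbours in $H$, and they lie in $R_{i+2}\cup Q_{i+1}$. Together with (E2), this gives
\[|R_{i+2}|\geq|R_{i-1}|+\max\{c,\lambda|R_{i-1}|\}-t\geq(1+\lambda/2)|R_{i-1}|.\]
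Iterating contradicts $|R_r|\leq x$, and the claim follows.

For this $i$, in the small case $Q_i$ meets every path from $B$ to $B'$, so (ii) holds. In the large case, (E2) gives $|R_i|\leq t/\lambda$. Let $X:=R_i\cup Q_i$. The parts of $\cP$ from $Q_i$ onwards form an $X$--$V(B')$ linkage, and $e(X)-e(Q_i)>c|R_i|$ by (E1). By Lemma~\ref{le:complete}(b), $G[X]\cup\cP\cup B'$ has a $K_t$-minor, so (iii) holds.

We may therefore assume that $|R_r|>x$. Let $R'$ be the set of $v\in V(H)$ such that a sink can be reached from $v^-$ at cost at most $r$. By symmetry, we may assume that $|R'|>x$. In the small case $R_r$ meets $R'$, since $x=m/2$. In the large case, (E3) joins them by a path of length at most $r$ that avoids $\cP$. For every $v$, reaching $v^-$ costs no more than reaching $v^+$. So in both cases a source reaches a sink at cost at most $3r$, a contradiction.
\end{proof}

\begin{proof}[Proof of Theorem~\ref{th:main}]
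Let $\xi:=\gamma/4$, $n:=|G|$ and $\beta:=(1+3\eta)\frac{t^2}2\log_dn\geq t^2/2$. Since $\eta$ is arbitrary, it suffices to find a $K_t$-model with at most $\beta$ vertices. Suppose that there is none. In particular, tiny subgraphs of $G$ have density at most $c$. Theorem~\ref{th:large} with $s=t$ excludes $d\geq2t^C$, and Proposition~\ref{pr:gap} with $a=d/4$ excludes $4c\leq d<2t^C$. So $d<4c$.

Apply Lemma~\ref{le:extract} with $a:=c$ and $\mu:=t^{-1-\gamma/2}$, and let $j:=\ceil{t^{1-10\gamma}}$. We have $r=O(t^{1+4\gamma})$ in the small case and $r=O(t^{1+\gamma/2}\log n)$ in the large case. Thus $jr=o(\beta)$. In the large case we also have $t/\lambda\leq tr/\log m=o(\beta)$.

Call a pair of disjoint cores of $H$ \emph{tight} if we are in the small case and some linkage of maximum order between them in $H$ has at most $\beta/2$ vertices. By Lemma~\ref{le:complete}(a), this order is less than $0.8t$.

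\begin{claim}\label{cl:star}
Some induced subgraph $H^*$ of $H$ is not tiny, has density at least $(1-t^{-0.9})c$, and contains no tight pair.
\end{claim}

\begin{proof}
If there is no tight pair, take $H^*:=H$, which has density more than $c$. Otherwise, among all minimum separations $(X,Y)$ of $H$ for tight pairs $(B_1,B_2)$, choose one with $|X|$ least. Let $H^*:=H[X]$. By Lemma~\ref{le:uncross}, it contains no tight pair.

Let $\cP$ be a linkage showing that $(B_1,B_2)$ is tight. By Menger's theorem, its paths have final segments forming an $X$--$V(B_2)$ linkage that starts at $Q:=X\cap Y$. By (E1), $e(X)-e(Q)>c|X\setminus Q|$. So $H^*\cup\cP\cup B_2$ has a $K_t$-minor by Lemma~\ref{le:complete}(b), and hence $H^*$ is not tiny. The density bound follows from $e(X)>c(|X|-t)$.
\end{proof}

The \emph{deficit} of a graph $A$ is $\operatorname{def}(A):=c|A|-\|A\|$. It is non-negative for tiny subgraphs of $G$.

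\begin{claim}\label{cl:gain}
Let $A$ be a tiny subgraph of $H^*$, and let $(X,Y)$ be a minimum separation of $A$ for a pair $(B,B')$ of disjoint cores of $A$. Then $\operatorname{def}(A)\geq\operatorname{def}(A[Y])+jc/2$.
\end{claim}

\begin{proof}
Let $Q:=X\cap Y$, and take a linkage $\cP$ of order $|Q|$ between $B$ and $B'$ in $A$. Apply Lemma~\ref{le:augment} $j$ times. Each linkage that arises has at most $t^{1.9}+3jr=o(\beta)$ vertices, so its order is less than $0.8t$ by Lemma~\ref{le:complete}(a). In the large case it also has at most $w$ vertices. Outcome (ii) does not occur because the pair is not tight, and outcome (iii) would give a model with $o(\beta)$ vertices. So we obtain a linkage $\cP^+$ of order $|Q|+j<0.8t$ such that $F:=A\cup\cP^+$ is $K_t$-minor-free.

In $F$, final segments of $\cP^+$ form an $X$--$V(B')$ linkage of order $|Q|+j$, and final segments of $\cP$ form one that starts at $Q$. Hence there is one that starts at a set $Q^+\supseteq Q$ of size $|Q|+j$. Counting edges in $F$ and using Lemma~\ref{le:complete}(b),
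\[\|A\|-\|A[Y]\|\leq e(X)-e(Q)\leq e(X)-e(Q^+)+jt\leq c\big(|X\setminus Y|-j\big)+jt.\]
The claim follows since $t\leq c/2$.
\end{proof}

If a tiny subgraph $A$ of $H^*$ contains $p$ disjoint cores, then
\begin{equation}\label{eq:def}
\operatorname{def}(A)\geq(p-1)jc/2.
\end{equation}
Indeed, for $p\geq2$ choose a minimum separation $(X,Y)$ of $A$ for a pair of these cores, with $|X|$ least over all such pairs. By Lemmas~\ref{le:complete}(a) and~\ref{le:uncross}, only one of the cores lies in $X$, so the others lie in $Y$. Now \eqref{eq:def} follows from Claim~\ref{cl:gain} by induction.

Let $a':=(1-t^{-11\gamma})c$. The density of $H^*$ is at least $(1+t^{-12\gamma})a'$, and $\log a'=(1+o(1))\log d$. So by Proposition~\ref{pr:gap}, some tiny subgraph $A$ of $H^*$ has density more than $a'$. By Lemma~\ref{le:cores}, it contains $p\geq|A|/(t\log^3t)$ disjoint cores. Thus
\[\operatorname{def}(A)<t^{-11\gamma}c|A|<pjc/4.\]
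By \eqref{eq:def} we have $p=1$, and so $|A|\leq t\log^3t$ and $\operatorname{def}(A)<jc/4$.

Suppose that $H^*-V(A)$ contains a core $B'$. Claim~\ref{cl:gain}, applied to the disjoint union $A\cup B'$ and its separation $(V(A),V(B'))$, gives $\operatorname{def}(A)\geq jc/2$, which is false. So by Lemma~\ref{le:cores}, all tiny subgraphs of $H^*-V(A)$ have density less than $0.98c$. By Lemma~\ref{le:few}, $H^*-V(A)$ itself has density at least $0.99c$. Proposition~\ref{pr:gap} with $a=0.98c$ now gives a $K_t$-model with at most $\beta$ vertices. This contradiction completes the proof.
\end{proof}

We finish with the lower bound, which completes the proof of Corollary~\ref{co:main}. It is a standard first moment calculation.

\begin{proposition}\label{pr:lower}
Let $\eta\in(0,1)$ and let $t$ be sufficiently large. For all $d\geq t$ and $n\geq d^{30/\eta}$, there is an $n$-vertex graph of average degree at least $d$ in which every $K_t$-model has more than $(1-\eta)\frac{t^2}2\log_dn$ vertices.
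\end{proposition}

\begin{proof}
Let $p:=2d/n$, $k:=\binom{t-1}2$ and $N_0:=(1-\eta/2)k\log_dn$. With probability $1-o(1)$, the random graph $G(n,p)$ has average degree at least $d$. A $K_t$-model with $N$ vertices gives a connected subgraph with $N$ vertices and $N-1+k$ edges. For $N\leq N_0$, the expected number of such subgraphs is at most
\[\binom nNN^{N-2}N^{2k}p^{N-1+k}\leq n(6d)^{N_0}(N_0^2p)^k\leq n\cdot n^{(1-\eta/3)k}\cdot n^{(-1+\eta/4)k}=n^{1-\eta k/12}.\]
The sum over $N\leq N_0$ is $o(1)$.
\end{proof}

\section{Open Problems}

Theorem~\ref{th:main} shows that Corollary~\ref{co:main} remains true for $\eps=t^{-o(1)}$. How quickly may $\eps$ tend to $0$ before the asymptotic formula fails? The exponent $\xi$ given by our proof is very small and depends on $\eta$.

Theorem~\ref{th:main} and Proposition~\ref{pr:lower} match only when $\log_dn$ is large. For $d=f(t)+1$ and $n=t^k$ with $k$ fixed, we do not know the best coefficient of $t^2$. Our upper bound is $k/2+o(1)$.

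Finally, our constructions use the freedom to choose trees as branch sets. Does the bound of Theorem~\ref{th:main} hold for $K_t$-subdivisions, once the average degree exceeds the threshold for such a subdivision by a constant?

\appendix
\section{Technical Lemmas}

The arguments in this appendix are standard. The first is due to Pyber \cite{Pyber}.

\begin{lemma}\label{le:regular}
A graph with $m\geq2$ vertices and density $\rho\geq4\log m$ has a $4$-almost regular subgraph with minimum degree at least $\rho/(32\log m)$.
\end{lemma}

\begin{proof}
Take a bipartite subgraph with minimum degree at least $\rho/2$. In its larger side, take a minimal non-empty set $A$ with $|N(A)|\leq|A|$. By Hall's theorem there is a perfect matching between $A$ and $N(A)$. Delete its edges, and repeat with a subset of $A$. This gives $\ceil{\rho/2}$ edge-disjoint non-empty matchings with nested vertex sets. Let $q:=\floor{\rho/(4\log m)}$. Some $q$ consecutive matchings have sizes within a factor $2$ of each other. Their union has maximum degree at most $q$ and density at least $q/4$, so it has a subgraph with minimum degree at least $q/4$.
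\end{proof}

The next lemma combines the proof of Cheeger's inequality (see \cite{Mohar}) with a truncation argument in the spirit of \cite{GMT}.

\begin{lemma}\label{le:spread}
Let $H$ be $\kappa$-almost regular, and let $x,y>0$. Suppose that at least $\exp(y)\,e(S)$ edges meet $S$ whenever $|S|\leq x$. Then for all $u$ and $i$,
\[\Big(\sum_vp_i(u,v)^2\Big)^{1/2}\leq\frac{\sqrt\kappa}{\cosh^i(y/2)}+\frac{3i\kappa}{\sqrt x}.\]
\end{lemma}

\begin{proof}
Let $\phi:=\tanh(y/2)$. The hypothesis says that at least $\phi\sum_{v\in S}\deg(v)$ edges leave each set $S$ of size at most $x$. Let $g\geq0$ be supported on at most $x$ vertices, and put $T:=\sum_v\deg(v)g(v)^2$ and $Q:=2\sum_{vw\in E(H)}g(v)g(w)$. Integrating over the level sets of $g^2$ and using the Cauchy--Schwarz inequality,
\[\phi T\leq\sum_{vw\in E(H)}|g(v)^2-g(w)^2|\leq\sqrt{(T-Q)(T+Q)}.\]
So $Q\leq\Lambda T$, where $\Lambda:=\sqrt{1-\phi^2}=1/\cosh(y/2)$. Let $M$ be the matrix with entry $(\deg(v)\deg(w))^{-1/2}$ for adjacent $v,w$, and $0$ elsewhere. Then $M$ has norm $1$, and we have shown that its principal submatrices of order at most $x$ have norm at most $\Lambda$.

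Let $g_i(v):=M^i(u,v)=p_i(u,v)\sqrt{\deg(u)/\deg(v)}$, so $\|g_i\|_1\leq\sqrt\kappa$. Let $X$ be the set of vertices at which $g_i$ or $g_{i+1}$ exceeds $2\sqrt\kappa/x$. Then $|X|\leq x$, and the restrictions of $g_i$ and $g_{i+1}$ to the complement of $X$ have Euclidean norm at most $\sqrt{2\kappa/x}$. Since $g_{i+1}=Mg_i$, we get $\|g_{i+1}\|_2\leq\Lambda\|g_i\|_2+3\sqrt{\kappa/x}$. The result follows by induction, as $\|g_0\|_2=1$ and $p_i(u,v)\leq\sqrt\kappa\,g_i(v)$.
\end{proof}

\begin{lemma}\label{le:cover}
For $2\leq s\leq t$, a $t$-element set has a covering by $O(t^2/s^2)$ blocks of size at most $s$. If $s\to\infty$ and $s\leq\sqrt t$, then $(1+o(1))t^2/s^2$ blocks suffice.
\end{lemma}

\begin{proof}
For the first assertion, split the set into $O(t/s)$ parts of size at most $s/2$, and take all unions of two parts. For the second, let $p$ be the least prime with $p\geq t/s$. Then $s\leq p=(1+o(1))t/s$, and we may embed the set in $\{1,\dots,s\}\times\mathbb Z_p$. The $p^2$ blocks $\{(i,ui+v):1\leq i\leq s\}$, for $u,v\in\mathbb Z_p$, cover all pairs with distinct first coordinates. By the first assertion, $O(p^2/s)$ further blocks cover the remaining pairs.
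\end{proof}

\end{document}
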